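\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\si}{S^1_\infty}
\newcommand{\Si}{S^1_\infty\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\e}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cu}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathbf B}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\sd}{\mathrm s}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[Minimal Surfaces in $\BHH$]{Minimal Surfaces in $\BHH$: The Fillability Threshold for Butterfly Curves}
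\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskunuzer showed that a butterfly curve with a neck of height $m<\pi$ bounds no minimal surface in $\BHH$ if its total height $M$ is close enough to $\pi$. We treat all $M>\pi$. The threshold for non-fillability is a cross ratio comparable to $\min\{M-\pi,1\}/(\pi-m)$, and we find its exact asymptotics when either $m$ or $M$ tends to $\pi$. We also give a fillability criterion and an explicit obstruction for arbitrary butterfly curves.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve in $\Si$ is \emph{fillable} if it is the asymptotic boundary of a properly embedded minimal surface in $\BHH$. The asymptotic Plateau problem is to decide which curves are fillable. Graphs over $\si$ are fillable \cite{NR}. So are tall curves, whose complement is a union of open rectangles of height greater than $\pi$ \cite{Co1}. In the other direction, Sa Earp and Toubiana \cite{ST} proved that a curve is non-fillable if it has a thin tail, that is, an arc which turns back inside a strip of height less than $\pi$.

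The simplest curves not covered by these results are among the \emph{butterfly curves}. We use this name for the boundary of any region
$$\Omega=\{(\theta,t):\theta\in I,\ u^-(\theta)\le t\le u^+(\theta)\},$$
where $I\subsetneq\si$ is a closed arc and $u^-<u^+$ are continuous. Let $0<m<\pi<M$ and $0<\delta<\pi$. Following \cite{Co2}, $\partial\Omega$ is an \emph{$(m,\delta,M)$-butterfly curve} if
\begin{itemize}
\item $I=[0,\pi]$, and $u^\pm$ are smooth with values in $[0,M]$;
\item $u^-=0$ and $u^+=M$ at both ends of $I$;
\item on a closed interval of length $\delta$ in $(0,\pi)$, both $u^\pm$ take values in one closed interval of length $m$ in $(0,M)$.
\end{itemize}

Some butterfly curves with a neck lower than $\pi$ are fillable \cite{KM,Co1}. Coskunuzer \cite[Theorem 3.3]{Co2} proved that for given $m$ and $\delta$ there is an $M_0>\pi$ such that no $(m,\delta,M)$-butterfly curve with $M<M_0$ is fillable. These were the first non-fillable finite curves without thin tails. His proof lets $M$ tend to $\pi$ and does not estimate $M_0$.

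\begin{question}
For which $(m,\delta,M)$ is every $(m,\delta,M)$-butterfly curve non-fillable?
\end{question}

To state the answer, let $\eK(D)$ and $\eE(D)$ be the integrals of $(1-D\sin^2\phi)^{-1/2}$ and $(1-D\sin^2\phi)^{1/2}$ over $[0,\pi/2]$. Define $k=k(h)\in(-1,1)$ by $h=2k\eK(k^2)$, and $D\in(0,1)$ by $M=2\eK(D)$. Put
$$T(M)=\frac{2(\eK(D)-\eE(D))}{\sqrt D},\qquad U(h)=2\big(\eK(k^2)-\eE(k^2)\big),$$
$$W(M)=\frac1\pi\Big(T(M)-2U\Big(\frac{M-\pi}2\Big)\Big)^2,\qquad N(m)=\pi\, k(\pi-m).$$
We measure the length of the neck by the cross ratio
$$\chi(\delta)=\frac{2\sin(\delta/2)}{1-\sin(\delta/2)}.$$

\begin{thm}\label{main}
For $0<m<\pi<M$ there is a number $\chi_*=\chi_*(m,M)$ with the following properties.
\begin{enumerate}
\item If $\chi(\delta)>\chi_*$, then no $(m,\delta,M)$-butterfly curve is fillable. If $\chi(\delta)<\chi_*$, then some $(m,\delta,M)$-butterfly curve is fillable.
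\item There is an absolute constant $C$ such that, for all $m$ and $M$,
$$\frac1C\,\frac{\min\{M-\pi,1\}}{\pi-m}\le\chi_*\le C\,\frac{\min\{M-\pi,1\}}{\pi-m}.$$
\item Uniformly as $\min\{M-\pi,\pi-m\}\to0$,
$$\chi_*=(1+o(1))\,\frac{W(M)}{N(m)}.$$
\end{enumerate}
\end{thm}

Thus the best value of $M_0$ satisfies $M_0-\pi\sim N(m)\delta$ as $\delta\to0$. It is infinite once $(\pi-m)\chi(\delta)>C$, so a long neck is an obstruction however tall the wings are. If both heights tend to $\pi$, then $\chi_*\sim(M-\pi)/(\pi-m)$. If $m\to\pi$ and $M\to\infty$, then $(\pi-m)\chi_*\to(\pi+2)^2/\pi$.

The next two theorems concern butterfly curves of any shape, whose classification is asked for in \cite[Question 5.2]{Co2}.

\begin{thm}\label{crit}
A butterfly curve $\partial\Omega$ is fillable if and only if there is a connected, properly immersed minimal surface whose asymptotic boundary lies in $\Omega$ and meets both vertical sides of $\Omega$. In that case $\partial\Omega$ has a stable filling surface. In particular, fillability is preserved by raising $u^+$ and lowering $u^-$.
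\end{thm}

\begin{thm}\label{ineq}
Let $\varphi(t)=\cos t$ for $|t|\le\pi/2$, and $\varphi(t)=-\sinh(|t|-\pi/2)$ otherwise. Let $\partial\Omega$ be a fillable butterfly curve, and choose any upper half-plane model in which $I$ is a bounded interval $[a,b]$. Then for every $t_0\in\BR$,
$$\int_a^b\big(\varphi(u^+-t_0)+\varphi(u^--t_0)\big)\,dx\le0.$$
In particular, if $m\ge\pi/2$ and $8\sinh\frac{M-\pi}2<\delta\cos\frac m2$, then no $(m,\delta,M)$-butterfly curve is fillable.
\end{thm}

The idea of trapping a surface and then sweeping it with catenoids comes from \cite{ST,Co2}. To reach the sharp constants, we join tall rectangles and catenoids into a single barrier, which gives either existence or nonexistence according to the sign of a kink at the junction. When the wings are tall, a flux computation determines the size of the surface where it enters the neck.

Section \ref{prelim} describes the explicit surfaces and the maximum principle that we use. In Section \ref{fill} we prove Theorems \ref{crit} and \ref{ineq}, and define $\chi_*$. The barriers are built in Section \ref{junc}. Sections \ref{low} and \ref{high} treat the limits $M\to\pi$ and $m\to\pi$, and Section \ref{final} lists what remains open.

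\section{Preliminaries}\label{prelim}

We write $\BH^2=\{z=x+iy:y>0\}$, $X=\BHH$ and $\overline X=\overline{\BH^2}\times\BR$. Dilations of $z$ about real points are isometries. For $F\subset X$, we take the closure $\overline F$ in $\overline X$ and put $\PI F=\overline F\setminus X$. Whenever we require $\PI F$ to lie in a compact set, we also require $t$ to be bounded on $F$, in agreement with the product compactification. As in \cite{ST,KM}, complete minimal surfaces are assumed to be proper. The operators $\nabla$ and $\Delta$ are Euclidean unless they carry a subscript.

\subsection{Equations}

The mean curvature $H$ of a region is the sum of the principal curvatures of its boundary, and is positive for balls. The regions $\{y\le Y(x,t)\}$ and $\{t\ge u(x,y)\}$ have $H\le0$ exactly when $\M[Y]\ge0$ and $\Q[u]\le0$, respectively, where
\begin{align*}
\M[Y]&=(Y^2+Y_t^2)Y_{xx}-2Y_xY_tY_{xt}+(1+Y_x^2)(Y_{tt}+Y),\\
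\Q[u]&=\Delta u+\Cu[u],\\
\Cu[u]&=y^2(u_y^2u_{xx}-2u_xu_yu_{xy}+u_x^2u_{yy})-yu_y|\nabla u|^2.
\end{align*}
If the two regions agree, then $\Q[u]=-u_y^3\M[Y]$. Note that $y^2\Cu[u]$ is a cubic form in $(y\nabla u,y^2\nabla^2u)$. Accordingly we put $\|u\|=y|\nabla u|+y^2|\nabla^2u|$. For a function $\Phi$ of one variable,
\begin{equation}\label{chain}
\Q[\Phi(u)]=\Phi'\Delta u+\Phi''|\nabla u|^2+\Phi'^3\Cu[u].
\end{equation}

Let $\Sigma$ be minimal, with unit normal $n_1y\partial_x+n_2y\partial_y+n_3\partial_t$. Then $\Delta_\Sigma t=0$ and $\Delta_\Sigma y=y(n_1^2-n_2^2)$. Hence for any function $\varphi(t)$,
\begin{equation}\label{div}
\operatorname{div}_\Sigma(y\nabla_\Sigma\varphi-\varphi\nabla_\Sigma y)=y\big((\varphi''-\varphi)n_1^2+(\varphi''+\varphi)n_2^2\big).
\end{equation}

\subsection{Invariant Surfaces}

The following surfaces are known from \cite{NR,Ha,Da,ST}. For $D<1$, let $\sd_D$ be the Jacobi function
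$$\sd_D(t)=\frac{\sin\phi}{\sqrt{1-D\sin^2\phi}},\qquad t=\int_0^\phi\frac{d\phi}{\sqrt{1-D\sin^2\phi}}.$$
It is smooth in $(D,t)$, positive on $(0,2\eK(D))$, and $\sd_0=\sin$. Let $q(x)=\alpha x^2+\beta x+\gamma$ be positive somewhere, with discriminant $D=\beta^2-4\alpha\gamma<1$. Define
$$S(q,t_0)=\{0<t-t_0<2\eK(D),\ y\le(q(x)+\alpha y^2)\,\sd_D(t-t_0)\}.$$
The boundary of this region is minimal. Indeed, the level curves of $\Pi=(q(x)+\alpha y^2)/y$ are the orbits of a Killing field of length $\sqrt{\Pi^2+D}$, and the profile curve, with arc length $\ell$, satisfies Clairaut's relation $\sqrt{\Pi^2+D}\,dt/d\ell=1$.

The boundary is a \emph{tall rectangle} if $D>0$, a \emph{parabolic catenoid} if $D=0$, and a \emph{catenoid} if $D<0$. Its height is $2\eK(D)=\pi(1+D/4+O(D^2))$. Let $S^\circ(q,t_0)$ be the part of $S(q,t_0)$ where $y\le2q(x)$. Where $D$ and $q'$ are small, $4\alpha q=q'^2-D$ is small too, and $S^\circ$ has the form $\{y\le Y\}$ with $Y=q\,\sd_D\,(1+O(\alpha q))$ smooth.

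For an interval $I\subset\BR$, let $\theta_I(z)\in(0,\pi)$ be the angle it subtends at $z$. This function is harmonic, $y|\nabla\theta_I|=\sin\theta_I$, and $\|\theta_I\|\le C\sin\theta_I$. By Clairaut's relation again,
$$J_{I,h}=\int_0^{\theta_I}\frac{k\,d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad k=k(h),$$
is an entire minimal graph, with boundary value $h$ on $I$ and $0$ off $I$. We call it a \emph{jump graph}. By \eqref{chain}, $\Cu[\theta_I]=-\frac12\sin(2\theta_I)|\nabla\theta_I|^2$.

The series of $2k\eK(k^2)$ has nonnegative coefficients, so $k(h)$ is concave for $h\ge0$. Also $k(h)\sim h/\pi$ at $0$. The standard formulas for $\eK$ and $\eE$ give $T'=D^{-1/2}$ and $U'=k$, as well as $T(M)-M\to-2$ and $U(h)-h\to-2$ at infinity. Therefore $U$ is convex, $W$ increases from $0$ to $(\pi+2)^2/\pi$, and $W(M)\sim M-\pi$ as $M\to\pi$.

\subsection{Subsolutions and Supersolutions}

\begin{defn}
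A closed set $F\subset X$ is a \emph{subsolution} if there is no point $p\in F$ near which $F$ lies in a $C^2$ region $G$ with $p\in\partial G$ and $H(p)>0$. A \emph{supersolution} is a closed region which is locally a finite intersection of smooth regions with $H\ge0$.
\end{defn}

Subsolutions are the $(2,0)$-sets of White \cite{Wh}. The notion is local. Minimal surfaces and regions with $H\le0$ are subsolutions. So are local Hausdorff limits of subsolutions, and closures of their unions. We use the strong barrier principle \cite{SW}, \cite[Theorem 7.3]{Wh}: if a subsolution lies in a smooth region $G$ with $H\ge0$ and contains $p\in\partial G$, then it contains a neighborhood of $p$ in $\partial G$.

\begin{lem}[Sweeping]\label{sweep}
Let $Z\subset\overline X$ be compact. Let $F\subset X$ be a closed set which is a subsolution outside $Z$, with $\PI F\subset Z$.
\begin{enumerate}
\item Let $G_\tau$ be a continuous family of supersolutions, defined near $\overline F$, with $Z\subset\operatorname{int}\overline{G_\tau}$ for all $\tau$. If $F\subset G_\tau$ for one $\tau$, then $\overline F\subset\operatorname{int}\overline{G_\tau}$ for all $\tau$.
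\item If a closed vertical ray from $P\in\Si$ misses $Z$, then $F$ misses a neighborhood of $P$ that depends only on $Z$.
\item If $Z\subset\Si$ is a rectangle of height greater than $\pi$, then $F$ lies in the region $S(q,t_0)$ with asymptotic boundary $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $F\subset G_\tau$, then $F\cap\partial G_\tau$ is a compact subset of $X\setminus Z$. By the strong barrier principle it is a closed minimal surface, so it is empty. Hence the set of such $\tau$ is open and closed.

(2) Say the upward ray from $P=(x_0,t_0)$ misses $Z$. Choose $t_1<t_0$ close to $t_0$, a large $t_2$, and then a short interval $I$ around $x_0$. Apply (1) to $\{t\le t_2-J_{I,t_2-t_1}+\tau\}$, $\tau\ge0$.

(3) Apply (1) to the dilations of a slightly larger rectangle about the midpoint of its base.
\end{proof}

In the same way, $F$ lies on the same side of a slice or a vertical plane as $Z$ does.

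A region is \emph{outward minimizing} if adding a bounded set never decreases its perimeter (see \cite{HI}). If its boundary is minimal, then this boundary is stable and has uniformly bounded area in unit balls. Two-sided stable surfaces of constant mean curvature have uniformly bounded curvature away from their boundary \cite{RST}. So any sequence of such boundaries has a smoothly convergent subsequence. If the regions converge to one side of the limit surface, the multiplicity is one. Otherwise a thin layer of the complement could be filled in, saving area.

\section{Fillable Butterfly Curves}\label{fill}

\subsection{The Criterion}

\begin{lem}\label{exist}
Let $\Omega\subset\Si$ be a compact set which is the closure of its interior and meets each vertical line in a connected set. Let $F$ be a subsolution with $\PI F\subset\Omega$, such that $\overline F$ is a neighborhood of each interior point of $\Omega$. Then there is an outward minimizing region $E$ with smooth minimal boundary such that $\PI E=\Omega$ and $\PI\partial E=\partial\Omega$. It contains every component of $F$ that has interior points.
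\end{lem}

\begin{proof}
Fix a geodesic ball $\B$, and let $F^\e$ be the open $\e$-neighborhood of $F$. Minimize $\Per(E)-5\e|E|$ in a neighborhood of $\overline\B$, among sets $E\supset F^\e$ that agree with $F^\e$ outside $\overline\B$. Let $E_\e$ be a minimizer.

\medskip
\noindent\textbf{Step 1:} Inside $\B$, $\partial E_\e$ is smooth and stable, with $H=5\e$.

By the divergence theorem, adding an $\e$-ball to a set increases its perimeter by at most $C(\e)$ times the added volume. Since $F^\e$ is a countable union of such balls, it has locally finite perimeter, and $\Per(E_\e)\le\Per(E')+C(\e)|E_\e\triangle E'|$ for all compact variations $E'$ in $\B$ (compare \cite{BM}). By the regularity theory for such almost minimizers \cite{Ma}, $\partial E_\e$ is a $C^{1,\alpha}$ surface with bounded weak mean curvature. Hence it is locally $W^{2,p}$ for all $p<\infty$, and has a second order expansion almost everywhere. We have $H\ge5\e$, with equality off $\overline{F^\e}$.

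Let $p'\in\partial E_\e\cap\overline{F^\e}$ be a point with such an expansion, and take $p\in F$ at distance $\e$ from it. Let $\iota$ be the translation along the geodesic $pp'$ with $\iota(p)=p'$. It moves a point $w$ near $p$ by at most $\e\cosh d(w,p)\le\e(1+d(w,p)^2)$. So near $p'$, the subsolution $\iota(F)$ lies within distance $\e\,d(\cdot,p')^2$ of $E_\e$. This forces $H(p')\le4\e$.

The contact set therefore has measure zero, so $\partial E_\e$ is smooth with $H=5\e$. It is stable because outward variations are allowed.

\medskip
\noindent\textbf{Step 2:} Passing to the limit.

Away from $\overline{F^\e}$, inward variations are allowed, also at $\partial\B$. So $E_\e$ cannot be touched there from outside by a region with $H>5\e$. A Hausdorff limit $F_\B$ of $E_\e$ as $\e\to0$ is thus a subsolution outside $F$. It contains $F$, so it is a subsolution everywhere. It equals $F$ outside $\overline\B$.

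Let $F_\infty$ be a limit of $F_\B$ as $\B$ exhausts $X$. By Lemma \ref{sweep}(2), $\PI F_\infty\subset\Omega$. A diagonal sequence of the surfaces $\partial E_\e$ has local area and curvature bounds, so it converges smoothly to a properly embedded minimal surface. Then $F_\infty$ is the disjoint union of some components of this surface and a smooth region $E$, which is outward minimizing as a limit of such regions. Now $\overline E$ is a neighborhood of $\operatorname{int}\Omega$, and its complement is a neighborhood of the exterior of $\Omega$. Hence $\PI\partial E=\partial\Omega$.
\end{proof}

For the rest of this subsection, $\Omega$ is a butterfly region over $[a,b]\subset\BR$.

\begin{defn}
A set $F$ \emph{bridges} $x_0\in(a,b)$ if it contains piecewise smooth paths $\beta_n$ that avoid a fixed neighborhood of $\{x_0\}\times\BR$ in $\overline X$, and whose endpoints converge to points at infinity over $[a,x_0)$ and $(x_0,b]$, respectively.
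\end{defn}

A connected minimal surface $\Sigma$ with $\PI\Sigma\subset\Omega$ bridges $x_0$ if $\PI\Sigma$ has points on both sides of $x_0$. Indeed, for small $\eta$ the sets $\Sigma\cap\{\pm(x-x_0)>\eta\}$ are nonempty, and their components are unbounded by the maximum principle. Join one component of each by a fixed path, and extend the path inside these components.

\begin{lem}\label{bridge}
Let $F$ be a subsolution with $\PI F\subset\Omega$ which bridges every $x_0\in(a,b)$ where $u^+-u^-\le\pi$. Then there is a region $E$ for $\Omega$ as in Lemma \ref{exist}. In particular, $\partial\Omega$ is fillable.
\end{lem}

\begin{proof}
It is enough to find, for each $P=(x_0,t_0)\in\operatorname{int}\Omega$, a subsolution with asymptotic boundary in $\Omega$ whose closure is a neighborhood of $P$. By Lemma \ref{sweep}(2), Lemma \ref{exist} then applies to the closure of their union. If $u^+(x_0)-u^-(x_0)>\pi$, a solid tall rectangle will do.

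Otherwise take the paths $\beta_n$, with endpoints converging to $P_1,P_2\in\Omega$. Join $P_1$ to $P_2$ in $\Omega$ by arcs $\gamma^+$ and $\gamma^-$ which meet the line over $x_0$ only above $P$ and only below $P$, respectively. Choose $y_n\to0$ with $y_n<\min_{\beta_n}y$. In $\{y=y_n\}$ take polygonal arcs $\gamma_n^\pm\to\gamma^\pm$ with common endpoints. Two short segments join these to $\beta_n$ and produce closed curves $c_n^\pm$.

Let $S_n^\pm$ minimize area mod $2$ with boundary $c_n^\pm$. It lies in the convex set $\{y\ge y_n\}$. The curve $\gamma_n^++\gamma_n^-$ bounds mod $2$ a compact set $Q_n\subset\{y=y_n\}$. The sets $Q_n$ accumulate only in $\Omega$, and they contain all $(x,t)$ in a fixed neighborhood of $P$. The cycle $S_n^++S_n^-+Q_n$ bounds mod $2$ a compact set $V_n\subset\{y\ge y_n\}$.

Apply Lemma \ref{sweep}(2) with $Z=\overline{\bigcup c_n^+}$ and the downward ray from $P$, and then with $Z=\overline{\bigcup c_n^-}$ and the upward ray. We get a fixed half-ball $\mathcal N$ about $P$ that misses all $S_n^\pm$. Hence $\mathcal N\cap\{y>y_n\}\subset V_n$.

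A Hausdorff limit of $F\cup V_n\cup S_n^+\cup S_n^-$ is a subsolution, and it contains $\mathcal N\cap X$. Its asymptotic boundary lies in $\Omega$, by Lemma \ref{sweep}(2) with $Z=\Omega\cup F\cup\bigcup(c_n^\pm\cup Q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
A surface as in the statement bridges all of $(a,b)$, so Lemma \ref{bridge} gives a stable filling surface.

Conversely, let $\Sigma$ be a component of a filling surface, and let $x_1$ be the minimum of $x$ on $\PI\Sigma$. Then $\Sigma$ lies over the half-disk with diameter $[x_1,b]$, and $x_1<b$. Suppose $x_1>a$. For small $\eta$, the set $\Sigma\cap\{x<x_1+\eta\}$ lies in small disjoint neighborhoods of the two points $(x_1,u^\pm(x_1))$. It accumulates at one of them. Let $\Sigma'$ be the part near that point.

We now argue as in \cite{ST}. Take a compact piece of a catenoid with one boundary circle above $\Sigma'$ and one below. After a dilation it has small Euclidean width, and a translate of it in the $x$ direction meets $\Sigma'$ close to $x_1$. Sliding it in from $\{x<x_1\}$ gives an interior first contact, which is impossible. Thus $x_1=a$, and the same argument works at $b$.
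\end{proof}

\subsection{An Explicit Obstruction}

\begin{proof}[Proof of Theorem \ref{ineq}]
Assume $t_0=0$, and let $\Sigma=\partial E$ be the filling surface just constructed. Since $\varphi''=-|\varphi|$, the right side of \eqref{div} is nonpositive. Let $\zeta(y)$ increase from $0$ at $y=\e$ to $1$ at $y=2\e$. Then
$$\int_\Sigma\langle\nabla_\Sigma\zeta,\varphi\nabla_\Sigma y-y\nabla_\Sigma\varphi\rangle\le0.$$
The integrand is $O(\e)$, and its support has bounded area over each $x$-interval of length $\e$. The dilations of $\Sigma$ by $1/\e$ about $x\in(a,b)$ converge to the slices $t=u^\pm(x)$ with multiplicity one, locally uniformly in $x$. On a slice we integrate $\varphi\,\zeta'\,dx\,dy$. Letting $\e\to0$ gives the inequality.

For the last assertion use $x=\tan(\frac\theta2-\frac\pi4)\in[-1,1]$, in which the neck has length at least $\delta/2$. By Theorem \ref{crit} we may enlarge $\Omega$ so that $u^+-u^-=m$ on the neck. Take $t_0=M/2$. The hypothesis gives $M<3m$, so on the neck one of $u^\pm$ is within $m/2$ of $t_0$. The integral is then at least $\frac\delta2\cos\frac m2-4\sinh\frac{M-\pi}2>0$.
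\end{proof}

\subsection{The Threshold}

\begin{defn}
Let $a_1<a_2<a_3<a_4$, and let $h_0,h_1>0$ with $h_0+h_1=M-m$. We call
$$\h=\big(([a_1,a_2]\cup[a_3,a_4])\times[0,M]\big)\cup\big([a_2,a_3]\times[h_0,M-h_1]\big),$$
or any isometric image of it, an \emph{H-region of type $(m,M)$}. Its cross ratio is
$$\chi(\h)=\frac{(a_3-a_2)(a_4-a_1)}{(a_2-a_1)(a_4-a_3)}.$$
A connected minimal surface $\Sigma$ \emph{crosses} $\h$ if $\PI\Sigma$ lies in $\h$ and has points over both $[a_1,a_2]$ and $[a_3,a_4]$. We define $\chi_*(m,M)\in[0,\infty]$ as the supremum of $\chi(\h)$ over all crossed H-regions of type $(m,M)$.
\end{defn}

Clearly $\chi_*$ is nondecreasing in $m$ and in $M$.

\begin{cor}\label{thr}
Theorem \ref{main}(1) holds. Moreover, $\chi_*\ge\chi(\h)$ whenever a subsolution $F$ with $\PI F\subset\h$ bridges every point of $(a_2,a_3)$.
\end{cor}

\begin{proof}
An $(m,\delta,M)$-butterfly curve with neck $[c,c+\delta]$ lies in an H-region with cross ratio
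$$\frac{\sin(\delta/2)}{\sin(c/2)\sin((\pi-c-\delta)/2)}\ge\chi(\delta),$$
and equality holds for a centered neck. If the curve is fillable, this region is crossed by Theorem \ref{crit}. So $\chi(\delta)\le\chi_*$.

Now let $F$ be as stated, for example a surface crossing $\h$, and let $\chi(\delta)<\chi(\h)$. Move $\h$ so that its base is the arc $[0,\pi]$ and its neck is centered. The neck is then longer than $\delta$, so $\h$ lies in the region bounded by an $(m,\delta,M)$-butterfly curve. This curve is fillable by Lemma \ref{bridge}. Both claims follow.
\end{proof}

\section{Joining Invariant Surfaces}\label{junc}

In this section we join two regions $S^\circ(q_\pm,t_\pm)$ that are close to $\{y\le\sin t\}$, and we allow notches at the junction. The linearization of $\M$ at $\sin t$ is $\Delta+1$ on the strip $\BR\times[0,\pi]$. This Jacobi operator, and the deformations of the parabolic catenoid into catenoids and tall rectangles, were studied in \cite{FMMR2}.

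The data are as follows. Let $\sigma>0$. Let $q_\pm$ be quadratics with $q_\pm(0)=1$, $q_\pm'(0)=\sigma p_\pm$ and discriminants $D_\pm$. Put $I_\pm=[t_\pm,t_\pm+2\eK(D_\pm)]$. The notches have radius $r>0$ and depths $h_0,h_1$, of one of three kinds:
\begin{itemize}
\item $h_0=h_1=0$;
\item $I_+=I_-$, $h_0,h_1\ge0$ and $h_0+h_1<|I_\pm|$;
\item $I_+=I_-$ and $h_0=h_1=-1$.
\end{itemize}
The \emph{kink} is $p_+-p_-$, and the \emph{strength} of the notches is
$$\nu=4r\,(k(h_0)+k(h_1))/\sigma.$$

\begin{lem}[Junction]\label{junction}
For each $L\ge1$ there are $\e>0$ and $R>L$ with the following property. Suppose that
$$\sigma\le\e,\qquad|D_\pm|+|t_\pm|\le\e\sigma,\qquad r,|p_\pm|,|\nu|\le L,\qquad|p_+-p_--\nu|\ge1/L.$$
Then there is a connected region $G\subset\{|x|\le R+1,\ y\le2\}$, depending continuously on the data, such that:
\begin{enumerate}
\item $G$ agrees with $S^\circ(q_\pm,t_\pm)$ for $\pm x\ge R$.
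\item For $|x|<R+1$, $G$ is a subsolution if $p_+-p_->\nu$, and a supersolution if $p_+-p_-<\nu$.
\item Over each $x$, $\PI G$ is an interval whose endpoints lie between the corresponding endpoints of $I_-$ and $I_+$, except that over $(-r,r)$ the bottom is raised by $h_0$ and the top is lowered by $h_1$. The set $\overline G$ is a neighborhood of the interior of $\PI G$.
\item If $h_0=h_1=0$, then $G$ contains the points with $|x|\le R+1$, $t\in I_+\cap I_-$ and $y\le\frac9{10}\min_\pm\sd_{D_\pm}(t-t_\pm)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vs=\pm1$ be the sign of $p_+-p_--\nu$. We choose constants in the order $\eta$, $y_0$, $R$, $\e$. The constants $C$ and $c$ depend only on $L$. The symbol $o(\cdot)$ refers to $\e\to0$ with the earlier constants fixed.

\medskip
\noindent\textbf{Step 1:} The notches.

We describe the bottom notch, and treat the top one symmetrically. Put $\Phi(s)=s-\vs\eta(\cosh\Lambda s-1)$ for $|s|\le5$, where $\Lambda$ is a large absolute constant. Choose $\tilde h$ with $\Phi(\tilde h)=h_0$, so that $k:=k(\tilde h)=(1+O(\eta))k(h_0)$. Put
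$$\theta=\theta_{[-r,r]},\qquad J=J_{[-r,r],\tilde h},\qquad j=k\theta/\sigma,\qquad e=|k|\sin\theta.$$
We have $\theta\le2r/y$ and $|k|r\le C\sigma$, and $|k|$ is bounded away from $1$. Hence
$$e\le y|\nabla J|\le\|J\|\le Ce,\qquad e\le C\sigma/(y+\sigma).$$
By \eqref{chain}, $\Q[\Phi(J)]=\Phi''|\nabla J|^2+(\Phi'^3-\Phi')\Cu[J]$. Here $-\vs\Phi''=\eta\Lambda^2\cosh\Lambda J$, while $|\Phi'-1|\le\eta\Lambda\cosh\Lambda J$. So for $\Lambda$ large and then $\eta$ small,
\begin{equation}\label{phiJ}
\vs\Q[\Phi(J)]\le-\eta e^2/y^2.
\end{equation}

Fix a cutoff $\zeta(x,y)$ supported in $\{|x|<L+2,\ y<\frac12\}$. We take it independent of $y$ for $y\le\frac14$, and equal to $1$ if also $|x|\le L+1$. The linearization of $\Q$ at $\arcsin y$ is
$$\LL w=w_{yy}+\frac{w_{xx}-3yw_y}{1-y^2}.$$
With $y=\sin t$, it satisfies $\cos^3t\,\LL w=(\partial_x^2+\partial_t^2+1)(w\cos t)$.

Since $j$ is harmonic, $|\LL(\zeta j)|\le C/(y+\sigma)$. For $|x|\ge L+1$, the function $j$ extends oddly in $y$ with bounded derivatives, so there $|\LL(\zeta j)|\le Cy$. Green's formula gives
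$$\iint\cos^3t\,\LL(\zeta j)\sin t\,dx\,dt=\int j(x,0)\,dx=2\pi kr/\sigma.$$
The other boundary term vanishes, because $yj_y$ is bounded and tends to $0$ for $x\ne\pm r$.

Let $\vartheta(y)$ increase from $0$ at $y_0$ to $1$ at $2y_0$. Let $f$ be the sum of $\cos^3t\,\vartheta\,\LL(\zeta j)$ and the corresponding function for the top notch. Then $f$ is smooth, with bounds that depend only on $L$ and $y_0$, and
$$\nu':=\frac2\pi\iint f\sin t\,dx\,dt=\nu+O(\eta+y_0).$$

\medskip
\noindent\textbf{Step 2:} The middle piece.

We solve $(\Delta+1)w=f$ on the strip with zero boundary values, by expanding in the functions $\sin nt$. The first mode is obtained by convolution with $|x|/2$. On the other modes the operator is invertible. Thus $w=\xi_0\sin t$, where $\xi_0$ is smooth, depends linearly on $f$, and $\xi_0-\nu'|x|/2$ is bounded. We extend $\xi_0$ slightly beyond the strip by a fixed linear extension operator.

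The function $\xi_1=\log\cosh x+\frac15\operatorname{sech}^2x\sin t$ satisfies
$$(\Delta+1)(\xi_1\sin t)\ge\operatorname{sech}^2x\,(\sin t+\tfrac25-\sin^2t)\ge\tfrac25\operatorname{sech}^2x.$$
Put $\beta=1/(10L)$ and
$$\xi=\xi_0+\tfrac12(p_++p_-)x+\vs(\beta\xi_1+C_0).$$
If $\eta$ and $y_0$ are small, then $\vs(\xi-p_\pm x)$ decreases at rate at least $\beta$ as $\pm x\to\infty$. So we can choose $C_0$, and then $R$, such that
\begin{equation}\label{cross}
\begin{aligned}
\vs(\xi-p_\pm x)&>1&&\text{for }0\le\pm x\le L+4,\\
\vs(\xi-p_\pm x)&<-1&&\text{for }\pm x\ge R-1.
\end{aligned}
\end{equation}

Let $\psi(x)$ increase from $0$ at $-1$ to $1$ at $1$, and put
$$\sd=(1-\psi)\sd_{D_-}(t-t_-)+\psi\,\sd_{D_+}(t-t_+),\qquad Y=(1+\sigma\xi)\,\sd.$$
Since $\sd=\sin t+o(\sigma)$ with all derivatives, for $|x|\le R+1$ we have
\begin{equation}\label{MY}
\vs(\M[Y]-\sigma f)\ge\tfrac13\beta\sigma\operatorname{sech}^2x.
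\end{equation}

\medskip
\noindent\textbf{Step 3:} Inserting the notches.

For $y\le\frac12$, the lower boundary of $\{y\le Y\}$ is a graph $t=v(x,y)$, and $v=\arcsin y+o(1)$ smoothly. By \eqref{MY},
$$\vs\big(\Q[v]+\sigma\vartheta\LL(\zeta j)\big)\le-c\sigma\qquad\text{for }|x|\le L+2.$$
We replace $v$ by
$$u=v+\zeta\,\big(\Phi(J)+\vs\eta\sigma g\big),\qquad g=\sqrt{y+\sigma}-\sqrt\sigma.$$
Note that $\Delta(\zeta g)\le-\frac14\zeta(y+\sigma)^{-3/2}+C$ and $\|\zeta g\|\le Cy(y+\sigma)^{-1/2}$. In particular $\|\sigma\zeta g\|\le\min\{y,C\sigma\}$. We claim that $\vs\Q[u]<0$.

Outside the box $\{|x|\le L+1,\ y\le2y_0\}$ we have $\zeta\Phi(J)=\sigma\zeta j+o(\sigma)$ in $C^2$. So on this part of the support of $\zeta$,
$$\vs\Q[u]\le-c\sigma+C(y_0+\eta)\sigma+o(\sigma)<0.$$
Inside the box $\zeta=1$. Expanding the cubic form gives
$$\Q[u]=\Q[\Phi(J)]+\Q[v]+\vs\eta\sigma\Delta g+O(e^2/y+e+\sigma).$$
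By \eqref{phiJ},
$$\vs\Q[u]\le-(\eta-Cy)\frac{e^2}{y^2}-\frac\sigma{y+\sigma}\Big(\frac\eta{4\sqrt{y+\sigma}}-C\Big),$$
which is negative when $y_0$ and $\sigma$ are small compared with $\eta^2$. This proves the claim.

We modify the upper boundary in the same way, and check that the two graphs stay disjoint. Write $J_0,J_1$ for the two jump graphs. The graphs could only meet where $\Phi(J_0)+\Phi(J_1)\ge1$. There $k(h_0)+k(h_1)\ge c$ and $\theta\ge c$. Hence $r\le C\sigma$ and $y\le Cr$, and so $\pi-\theta\ge2\arctan(y/r)\ge cy/r$. The vertical distance between the graphs is then at least $|I_\pm|-h_0-h_1+cy/r-Cy>0$.

\medskip
\noindent\textbf{Step 4:} Gluing.

For $1\le\pm x\le R+1$ we have $S^\circ(q_\pm,t_\pm)=\{y\le Y_\pm\}$, where
$$Y_\pm=(1+\sigma p_\pm x+o(\sigma))\,\sd.$$
Let $G$ be the region of Step 3 for $|x|\le L+3$. For $\pm x\ge L+3$, let it be $\{y\le\max(Y,Y_\pm)\}$ if $\vs=1$, and $\{y\le\min(Y,Y_\pm)\}$ if $\vs=-1$. By \eqref{cross}, the definitions match and (1) holds. Steps 2 and 3 give (2). Properties (3) and (4), and the continuity, can be read from the formulas.
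\end{proof}

If two quadratics have a common value $s>0$ at $x_0$, we apply the lemma after the isometry $z\mapsto(z-x_0)/s$. This does not change slopes or discriminants. The junction then occupies $|x-x_0|\le Rs$. We write $G_{\rm sub}$ or $G_{\rm sup}$ for a barrier assembled in this way.

The next lemma is the last stage of two of our sweeps.

\begin{lem}\label{kill}
Let $q_\mu=b(x^2/\mu+\mu)$ with $b>0$ small, and let $\Sigma$ be a minimal surface. If $\overline\Sigma\cap\{|x|\le\frac34\}$ lies in the interior of $\overline{S^\circ(q_{1/2},t_0)}$, then $\Sigma$ misses the plane $x=0$.
\end{lem}

\begin{proof}
The catenoids $\partial S(q_\mu,t_0)$ all have the same height. For $|z|\ge\frac34$, the function $b(|z|^2/\mu+\mu)$ increases as $\mu$ decreases from $\frac12$ to $0$. By Lemma \ref{sweep}, $\Sigma\cap\{|x|\le\frac34\}\subset S(q_\mu,t_0)$ for all these $\mu$. So $\Sigma$ misses the axis $z=i\mu$ for every $\mu\le\frac12$. By hypothesis it has no points with $x=0$ and $y>\frac12$ either.
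\end{proof}

\section{Wings of Height Close to $\pi$}\label{low}

We prove Theorem \ref{main}(3) along sequences $(m,M)$. Define $A,B>0$ by $M=2\eK(4A)$ and $m=2\eK(-4B)$. Then $\pi A\sim M-\pi$ as $M\to\pi$, and $\pi B\sim\pi-m$ as $m\to\pi$.

Two reductions apply here and in the next section. For lower bounds we use Corollary \ref{thr}. Each subsolution below contains a path that runs to infinity in both wings, so it bridges the neck. For upper bounds we take a surface $\Sigma$ crossing $\h$, and we may assume that $\PI\Sigma\subset\operatorname{int}\h$. This is because each H-region lies in the interior of another one with arbitrarily close parameters.

\subsection{Shallow Necks}

\begin{lem}\label{case1}
If $M\to\pi$ and $\pi-m=o(\sqrt{M-\pi})$, then $\chi_*\sim A/B\sim W(M)/N(m)$.
\end{lem}

\begin{proof}
Fix $\lambda\in[\frac12,2]$ with $\lambda\ne1$, and define $w>0$ by
$$4(1+w)/w^2=\lambda A/B.$$
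The left side is the cross ratio of the points $\pm1$, $\pm(1+w)$. If $w\ge1$, then $w\le16B/A$. Since $B=o(\sqrt A)$, in all cases $\sqrt A\,w=o(\min\{1,w\})$.

\medskip
\noindent\textbf{Step 1:} The barriers.

On $[-1,1]$ take $q_N=\alpha x^2+\gamma$, where $-A\le\alpha\gamma\le B$ and $0<s:=\alpha+\gamma\le3\sqrt A\,w$. Its height is between $m$ and $M$. Given an H-region, we place this piece, continuously in $(\alpha,\gamma)$, so that its $t$-interval contains that of the neck and lies in $[0,M]$.

On $[1,1+w]$ take $S^\circ(q_W,0)$, where $q_W(1)=s$, $q_W(1+w)=0$ and $q_W'(1+w)=-2\sqrt A$. It has height $M$, and
\begin{equation}\label{kink}
q_W'(1)-q_N'(1)=2\big(\sqrt A-s/w-\alpha\big).
\end{equation}
If $\alpha\gamma=B$, then
\begin{equation}\label{amgm}
\frac sw+\alpha=\frac{(1+w)\alpha+\gamma}w\ge\frac{2\sqrt{B(1+w)}}w=\sqrt{\lambda A},
\end{equation}
with equality for $\gamma=(1+w)\alpha$.

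We join the two pieces at $x=1$ without notches, using $\sigma=\sqrt A+|\alpha|$, and reflect in $x=0$. For the values of $\alpha$ used below $\sigma\to0$, the slopes are $O(\sigma)$, and the discriminants and levels are $O(A+B)=o(\sigma)$. So Lemma \ref{junction} applies whenever \eqref{kink} is at least $c\sigma$ in absolute value. The junctions have width $o(\min\{1,w\})$, so they affect cross ratios only by a factor $1+o(1)$.

\medskip
\noindent\textbf{Step 2:} Existence.

Let $\lambda<1$. Take $\alpha\gamma=B$ with equality in \eqref{amgm}. Then $\alpha\le\sqrt A$ and $s\le\sqrt A\,w$, and \eqref{kink} equals $2(1-\sqrt\lambda)\sqrt A$. We obtain a subsolution $G_{\rm sub}$, and so $\chi_*\ge(\lambda-o(1))A/B$.

\medskip
\noindent\textbf{Step 3:} Nonexistence.

Let $\lambda'>\lambda>1$, and suppose that $\Sigma$ crosses $\h$ with $\chi(\h)\ge\lambda'A/B$. Place $\h$ symmetrically over $[-1-w,1+w]$. Its neck then covers both junctions.

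First keep $s=3\sqrt A\,w$, which is at least $\frac52\sqrt B$. Increase $\alpha$ from the negative value with $\alpha\gamma=-A$ until $\alpha\gamma=B$. Here $\alpha\ge-\sqrt A$, so \eqref{kink} is at most $-\sigma$. Next keep $\alpha\gamma=B$ and increase $\alpha$ to $2\sqrt B$. Here $s/w+\alpha\ge\max\{\sqrt{\lambda A},\alpha\}$, so \eqref{kink} is at most $-c\sigma$. This gives a continuous family $G_{\rm sup}$ with $\h\subset\PI G_{\rm sup}$.

By Lemma \ref{sweep}(3), $\Sigma\subset S(q_0,0)$, where $q_0=\sqrt A\,((1+w)^2-x^2)/(1+w)$. For the first member of the family, all pieces have height $M$ and $q_0(1)\le\frac23s$. Hence $q_W-q_0$ is a positive multiple of $(x-1-w)^2$, and $q_N$ is an enlarged dilation of $q_0$. Together with Lemma \ref{junction}(4), this shows that the first member contains $S(q_0,0)$.

By Lemma \ref{sweep}, the last member contains $\Sigma$. Its middle piece is given by $q_N=\sqrt B\,(2x^2+\frac12)$. By Lemma \ref{kill}, $\Sigma$ misses the plane $x=0$. This is impossible, since $\Sigma$ is connected and reaches both wings.
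\end{proof}

\subsection{Deep Necks}

\begin{lem}\label{case2}
If $M\to\pi$ and $\pi-m\ge c\sqrt{M-\pi}$, then $\chi_*\sim W(M)/N(m)$.
\end{lem}

\begin{proof}
Consider H-regions with base $[-1,1]$, a centered neck, and depths $h_0,h_1$. Put $\sigma=\sqrt A$ and $n=k(h_0)+k(h_1)$. By concavity $n\ge k(M-m)$, and equality is approached as $h_0\to0$. Since $M-\pi=o(\pi-m)$, we have $\pi k(M-m)\sim N(m)$. So it suffices to show that, for given depths, the threshold is asymptotic to $A/n$.

Fix $\lambda\in[\frac12,2]$ with $\lambda\ne1$, and put $\kappa=\lambda A/(4n)=O(\sigma)$. The neck $[-\kappa,\kappa]$ has cross ratio $4\kappa/(1-\kappa)^2\sim\lambda A/n$.

For $0<\tau\le2$, define $q_+$ by $q_+(0)=\tau\sigma$, $q_+(1)=0$ and $q_+'(1)=-2\sigma$, and put $q_-(x)=q_+(-x)$. We join $S^\circ(q_\pm,0)$ at $x=0$ with notches of depths $h_0,h_1$ over $[-\kappa,\kappa]$. After rescaling, $r=\kappa/(\tau\sigma)$, which is bounded for $\tau\ge\frac18$. The kink and the strength are
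$$p_+-p_-=4(1-\tau),\qquad\nu=\lambda/\tau.$$
If $\lambda<1$, then $\tau=\frac12$ gives a subsolution. This proves the lower bound.

Now let $\lambda>1$, and let $\Sigma$ cross an H-region whose neck contains $[-\kappa,\kappa]$. Start with $\tau=2$ and notches of depth zero. As in Lemma \ref{case1}, this supersolution contains $S(\sigma(1-x^2),0)$, and hence $\Sigma$. Increase the depths to $h_0,h_1$, which is allowed because the kink is $-4$. Then decrease $\tau$ to $\frac18$, which is allowed because $4(1-\tau)\le1/\tau$.

Finally let $\tau\to0$ with $r$ fixed. The notches become narrower, and the strength stays equal to $8\lambda$ while the kink is below $4$. All these supersolutions contain $\Sigma$. So $y\le2\tau\sigma$ on $\Sigma\cap\{x=0\}$ for every $\tau>0$, which is a contradiction.
\end{proof}

\section{Necks of Height Close to $\pi$}\label{high}

Now the wings are far from a parabolic catenoid. We first study the limiting regions
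$$\h_l=\big([0,l]\times[0,\pi]\big)\cup\big(([-1,0]\cup[l,l+1])\times[-e_0,\pi+e_1]\big),\qquad e_0,e_1\ge0,$$
whose cross ratio is $l(l+2)$. For $x_0\ge0$ and $l'=l-2x_0$, we use the quadratics
\begin{equation}\label{qsp}
q_{s,p}(x)=s+p\,(x-x_0)(l-x_0-x)/l'.
\end{equation}
They have value $s$ and slope $p$ at $x_0$, and discriminant $p^2+4ps/l'$. All barriers built from them are symmetric about $x=l/2$.

\subsection{A Cage for the Neck}

\begin{lem}\label{cage}
There is an absolute constant $C_*$ such that, if $l\ge C_*$ and $F$ is a subsolution with $\PI F\subset\h_l$, then $0<t<\pi$ and $y\le C_*\sin t$ on $F\cap\{C_*\le x\le l-C_*\}$.
\end{lem}

\begin{proof}
\textbf{Step 1:} A height bound.

Let $j=\theta_{[-2,1]}+\theta_{[l-1,l+2]}$ and $\Psi(j)=2\operatorname{artanh}\sqrt j$. On $\{j<1\}$, \eqref{chain} gives
$$\Q[\Psi(j)]=\Psi'^3\big(\Cu[j]-\tfrac12(1-j)(1-3j)|\nabla j|^2\big).$$
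Since $j$ is positive and harmonic, $|\Cu[j]|\le Cj|\nabla j|^2$. So $\Q[\Psi(j)]\le0$ where $j\le j_0$, for an absolute $j_0>0$.

At every point one of the two angles is $O(1/l)$. Hence $\Cu[j]=(-\frac12\sin2j+O(1/l))|\nabla j|^2$ where $j_0\le j<1$. As $(1-j)(1-3j)+\sin2j>0$ on $[0,1]$, we get $\Q[\Psi(j)]\le0$ on all of $\{j<1\}$ for large $l$.

Sweeping by vertical translations gives $-\Psi(j)\le t\le\pi+\Psi(j)$ on $F\cap\{j<1\}$. So for an absolute constant $C_1$, we have $-\frac12\le t\le\pi+\frac12$ on
$$F'=F\cap\{|z|\ge C_1,\ |z-l|\ge C_1\}.$$

Dilate by $1/l$ and let $l\to\infty$, allowing $F$, $e_0$, $e_1$ to vary. Any limit of $F$ in $X$ is a subsolution with asymptotic boundary in $[0,1]\times[0,\pi]$. It is empty, by Lemma \ref{sweep}(3) for rectangles whose heights tend to $\pi$. Hence the dilated sets $\overline{F'}$ accumulate only on the subset
\begin{equation}\label{limset}
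\big([0,1]\times[0,\pi]\big)\cup\big(\{0,1\}\times[-\tfrac12,\pi+\tfrac12]\big)
\end{equation}
of $\Si$.

\medskip
\noindent\textbf{Step 2:} The sweep.

Fix a small absolute $\sigma$. For $0<p\le\sigma$ and $1\le s\le\sigma l$, take $q_{s,p}$ with $x_0=0$, centered at the level $\pi/2$. Its discriminant lies in $(0,5\sigma^2]$. Join it at $x=0$ to a left piece with the same discriminant and with slope $p+9\sigma$, using $r=\sigma$ and $h_0=h_1=-1$. The kink is $-9$ and $\nu=-8k(1)>-8$, so we get a supersolution $G_{\rm sup}$.

The interior of $\overline{G_{\rm sup}}$ contains $[0,l]\times[0,\pi]$. If $s\ge C_2$, for an absolute $C_2$, it also contains $\{|z|\le C_1\}\times[-\frac12,\pi+\frac12]$ and its mirror image.

For $s=\sigma l$ and $p=\sigma$, the dilation of $G_{\rm sup}$ by $1/l$ does not depend on $l$, and its closure is a neighborhood of \eqref{limset}. So this member contains $F'$ for large $l$. Now sweep to $s=C_2$, and let $p\to0$.
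\end{proof}

\subsection{The Flux of a Wing}

Fluxes at horizontal ends were used for minimal annuli in \cite{FMMR1}. Here the vertical sides of the wing contribute as well.

\begin{lem}\label{wing}
Consider a sequence of regions $\h_l$ with $l\to\infty$ and $e_0+e_1\ge c>0$. For each of them, let $\Sigma$ be either empty or a connected minimal surface with $\PI\Sigma\subset\operatorname{int}\h_l$. Then there are regions $E\supset\Sigma$ for $\h_l$ as in Lemma \ref{exist} such that, along a subsequence:
\begin{enumerate}
\item $\frac1\pi\big(T(\pi+e_0+e_1)-U(e_0)-U(e_1)\big)$ has a limit $\omega\in(0,\infty)$.
\item For each $\eta>0$ there is $x_1\ge C_*$ such that, for each $x_2>x_1$ and all large $l$, we have $|y/\sin t-\omega|<\eta$ on $\partial E\cap\{x_1\le x\le x_2\}$.
\item Near each open horizontal edge of $\h_l$, $\partial E$ is a graph $t=u(x,y)$ which is $C^1$ up to the edge, with $\|u\|=O(y)$.
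\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1:} Construction of $E$.

Fix a small $\sigma$ with $2\eK(4\sigma^2)<\pi+c$. Define $q$ by $q(-1)=0$, $q'(-1)=2\sigma$ and $q(-\frac12)=\sigma/4$, so that $q'(-\frac12)=-\sigma$. Place this tall rectangle so that its $t$-interval contains $[0,\pi]$ and lies in $[-e_0,\pi+e_1]$. Join it at $x=-\frac12$ to $\{y\le\frac\sigma4\sin t\}$, and reflect in $x=l/2$. The kink is positive, so we get a subsolution.

Add $\Sigma$ and the solid tall rectangles spanned by the two wings, and apply Lemma \ref{exist}. By Lemma \ref{cage},
\begin{equation}\label{pinch}
\sigma/4\le y/\sin t\le C_*\qquad\text{on }\partial E\cap\{C_*\le x\le l-C_*\}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} Edges and corners.

By sweeping, $E$ lies in the solid tall rectangle spanned by $[-1,l+1]\times[-e_0,\pi+e_1]$. It also lies between the graphs of $-e_0+J_{[0,l],e_0}$ and $\pi+e_1-J_{[0,l],e_1}$. Together with the sets of Step 1, these show that $|t-t_0|\le Cy$ on $\partial E$ near an open edge at level $t_0$.

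Dilations of $\partial E$ about such an edge converge to a slice with multiplicity one. So $\partial E$ is a single graph $u$ there, and interior estimates give $\|u\|=O(y)$. Then $\Delta u=-\Cu[u]=O(y)$, so $u$ is $C^{1,1/2}$ up to the edge. This proves (3). The bounds are uniform wherever $C$ is uniform. This is the case in the range \eqref{pinch}, and under the dilations considered next.

The dilations of $\partial E$ about $x=-1$ converge to the dilation invariant tall rectangle of height $\pi+e_0+e_1$. Indeed, $\partial E$ lies between two tall rectangles which both have this limit.

Now take a limit of dilations about $x=0$. It misses the slab $0<t<\pi$. Its upper part lies below the graph of $\pi+J_{(-\infty,0],e_1}$, and it is asymptotic to the level $\pi+e_1$ over $x<0$. By sweeping, this part lies above $\pi+J_{I,e_1}$ for each compact interval $I\subset(-\infty,0)$. Hence it is the graph of $\pi+J_{(-\infty,0],e_1}$. The lower part is treated in the same way. All these limits have multiplicity one.

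\medskip
\noindent\textbf{Step 3:} The flux.

A real quadratic $q$ defines a Killing field $V=(\operatorname{Re}q(z),\operatorname{Im}q(z))$. On a graph $u$, put $\rho=\sqrt{1+y^2|\nabla u|^2}$. The flux of $V$ across a curve with Euclidean unit normal $n$, per unit of Euclidean length in $z$, is
\begin{equation}\label{flux}
\frac{V\cdot n}{y^2}+\frac{|\nabla u|^2}{1+\rho}\,V\cdot n-\frac{(V\cdot\nabla u)(n\cdot\nabla u)}\rho.
\end{equation}
Near an edge the last two terms are bounded.

Cut $\partial E$ transversally by a vertical plane whose ends avoid the vertical sides of $\h_l$. By \eqref{flux}, the flux across the part of the cut with $y\ge\e$ has the form $c_1/\e+c_0+o(1)$. We call $c_0$ its \emph{finite part}. It is continuous under smooth convergence with uniform gradient bounds at the edges.

Across a segment of $y=\e$ along an edge, the first term of \eqref{flux} is $q'(x)/\e$. The other two tend to $0$, because $\operatorname{Im}q$ and $u_x$ vanish on the edge. So these segments contribute nothing to the finite part. By the divergence theorem, finite parts are conserved. In particular, the finite part $\F(q)$ of the flux to the right across a plane $x=\text{const}$ in the neck does not depend on the plane.

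We need the finite part for $q=z$, outward across $|z|=1$, on the limit surfaces of Step 2. With $d(\phi)=\sqrt{1-D\sin^2\phi}$ we have
$$\frac1{d\sin^2\phi}=-\big(d\cot\phi\big)'+\frac{D\sin^2\phi}d.$$
So the integral of the left side over $(0,\pi)$ has finite part $2(\eK(D)-\eE(D))$. For a jump graph of height $h$, the flux is this integral with $D=k(h)^2$ and $y=\sin\phi$. This gives $U(h)$. For the tall rectangle of height $M=2\eK(D)$, the flux is $D^{-1/2}$ times this integral, with $y=\sqrt D\sin\phi$. This gives $T(M)$.

Take $q=z(z+1)$, which has slope $-1$ at $-1$ and slope $1$ at $0$. Cutting along small half-circles about these two points and shrinking them, we obtain
\begin{equation}\label{balance}
\F(z(z+1))=-T(\pi+e_0+e_1)+U(e_0)+U(e_1).
\end{equation}

\medskip
\noindent\textbf{Step 4:} The far part of the neck.

Pass to a subsequence such that $\partial E\cap\{x>C_*\}$ converges to a surface $\Sigma_\infty$, counted with multiplicity. Then $\F$ converges to the flux $\F_\infty$ of $\Sigma_\infty$. By \eqref{balance}, the limit $\omega$ exists and $\F_\infty(z(z+1))=-\pi\omega$.

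Let $x_i\to\infty$, and let $\Sigma'$ be a limit of the translates of $\Sigma_\infty$ by $-x_i$. On $\Sigma'$ the function $f=y/\sin t$ satisfies \eqref{pinch}. By \eqref{div}, $\operatorname{div}_{\Sigma'}(\sin^2t\,\nabla_{\Sigma'}f)\ge0$. Hence for every cutoff $\zeta$,
$$\int_{\Sigma'}\zeta^2\sin^2t\,|\nabla_{\Sigma'}f|^2\le4\int_{\Sigma'}y^2|\nabla_{\Sigma'}\zeta|^2.$$
Cut off where $|x|$ is comparable to $R$ and where $y$ is comparable to $\e$. By the area bounds, the right side is $O(1/R+R\e)$. Letting $\e\to0$ and then $R\to\infty$ shows that $f$ is locally constant.

Since $\Sigma'$ is a single graph near each edge, it is one parabolic catenoid $y=\lambda\sin t$, with multiplicity one. Its profile has $d\ell=dt/\sin t$. So the finite parts of the fluxes of $1$, $z$, $z^2$ across $x=0$ are $0$, $0$, $-\pi\lambda$. It follows first that $\F_\infty(1)=0$, then that $\F_\infty(z)=\lim\F_\infty(z-x_i)=0$, and finally that
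$$-\pi\omega=\F_\infty(z(z+1))=\lim\F_\infty((z-x_i)^2)=-\pi\lambda.$$
Thus every such limit has $\lambda=\omega$. By the uniform $C^{1,1/2}$ bounds, $f$ converges uniformly up to the edges. This proves (1) and (2).
\end{proof}

\subsection{The Threshold for Tall Wings}

\begin{lem}\label{case3}
If $m\to\pi$ and $M\to M_\infty\in(\pi,\infty]$, then $(\pi-m)\chi_*\to W(M_\infty)$.
\end{lem}

\begin{proof}
\textbf{Step 1:} Nonexistence.

Suppose that $\Sigma$ crosses $\h$ and $(\pi-m)\chi(\h)\ge\lambda W(M_\infty)$, with $\lambda>1$. Move $\h$ into a region $\h_l$ with the same wings, so that $e_0+e_1=M-\pi$ and $l\to\infty$. Apply Lemma \ref{wing}. Since $U$ is convex, $\pi\omega^2\le W(M_\infty)$. Hence $\liminf Bl^2\ge\lambda\omega^2$.

Fix $s_0$ with $\omega<s_0<\min\{\sqrt\lambda\,\omega,2C_*\}$. There is a fixed $x_1\ge C_*$ such that, for large $l$, the supremum of $y/\sin t$ on $\Sigma\cap\{x=x_1\}$ is less than $s_0$. The same holds at $x=l-x_1$, by Lemma \ref{wing} for the mirror image of $\Sigma$.

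We sweep the part $F=\Sigma\cap\{x_1\le x\le l-x_1\}$. Let $R$ be the constant of Lemma \ref{junction} for $L=1$, and put $x_0=x_1+3RC_*$ in \eqref{qsp}. For $s_0\le s\le2C_*$ and $0<\tau\le\frac{16}5$, take $p=-\tau s/l'$. Then $q_{s,p}$ has discriminant
$$D=-\tau(4-\tau)s^2/l'^2=o(|p|).$$
As long as $-D\le4B$, we can place this catenoid so that its $t$-interval contains that of the neck of $\h$ and lies in $[0,\pi]$. Join it at $x_0$ to $\{y\le s\sin t\}$ on the left, with $\sigma=|p|$. The kink is $-1$, so we get a supersolution.

For $s=2C_*$ and very small $\tau$, this supersolution contains $F$ by Lemma \ref{cage}. Decrease $s$ to $s_0$, and then increase $\tau$ to $\frac{16}5$. In the second stage $-D\le4s_0^2/l'^2<4B$, as required.

At the end, $q_{s,p}$ is a multiple of $(x-l/2)^2+(l'/4)^2$. After moving the junctions to $\pm1$, Lemma \ref{kill} applies. So $\Sigma$ misses the plane $x=l/2$, which is a contradiction.

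\medskip
\noindent\textbf{Step 2:} A wing that crosses a parabolic catenoid.

For the lower bound we may keep $M$ fixed and finite, by monotonicity. Put $e_0=e_1=(M-\pi)/2$, so that $\pi\omega^2=W(M)$. Fix $s\in(\omega/2,\omega)$.

Take $x_1$ from Lemma \ref{wing} with $\eta$ small. Then take a small $\e$, and one region $E$ for which Lemma \ref{wing}(2) holds on $[x_1,3/\e]$. By Lemma \ref{sweep}(3), the sets $E\cap\{x\le x_1\}$ are uniformly bounded in $z$.

Let $E'$ be the image of $E\cap\{x\le3/\e\}$ under the isometry $z\mapsto(1-\e)z/(1+\e z)$. This map fixes $-1$ and $0$, and multiplies $y/\sin t$ by $(1-\e)/|1+\e z|^2$. Put $b_1=2x_1$ and $b_2=1/(2\e)$. On $\partial E'$, the function $y/\sin t$ is close to $\omega>s$ near $x=b_1$, and close to $\omega/4<s$ near $x=b_2$. From now on $E'$ is fixed.

\medskip
\noindent\textbf{Step 3:} Lowering the neck to height $m$.

Fix a small $b_0>0$. For some $y_0>0$, the lower boundary of $E'$ over $[b_0,b_2+1]\times(0,2y_0]$ is a graph $u$ as in Lemma \ref{wing}(3). So the linearization $\LL_u$ of $\Q$ at $u$ is uniformly elliptic, has bounded coefficients, and has no term of order zero.

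Let $\tilde y=y+\psi(x)$, where $\psi\ge0$ is smooth, $\psi(b_0)>y_0$, and $\psi=0$ for $x\ge2b_0$. The function $g=e^{-x}\tilde y(y_0-\tilde y)$ has no critical points on the compact set
$$O=\{y\ge0,\ \tilde y\le y_0,\ b_0\le x\le b_2+1\}.$$
Hence $\zeta=e^{\Lambda g}-1$ satisfies $\LL_u\zeta\ge1$ on $O$ for large $\Lambda$. Let $\vartheta$ be a cutoff supported in $\{\tilde y<y_0\}$ and equal to $1$ near $\{y=0,\ x\ge2b_0\}$. On $O$ we replace $u$ by
$$\tilde u=u-\tau\zeta+\tfrac12(\pi-m)\vartheta.$$
For a small fixed $\tau>0$ and $m$ close to $\pi$, we have $\Q[\tilde u]<0$ on $O$.

Modify the upper boundary symmetrically, and call the result $E''$. Along $\tilde y=y_0$ we have $\tilde u=u$, and nearby $\tilde u\le u$, so that $E''$ contains $E'$ there. Hence $E''$ is a subsolution for $x<b_2+1$. Over $x\ge2b_0$ its asymptotic boundary is the interval $[\frac{\pi-m}2,\frac{\pi+m}2]$. Over $[-1,2b_0]$ it lies in $[-e_0,\pi+e_1]$.

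Now put $l=s/\sqrt B$, and take $q_{s,p}$ with $x_0=0$ and $p=-2s/l$. Its discriminant is $-4B$, so $S^\circ=S^\circ(q_{s,p},\frac{\pi-m}2)$ has the same $t$-interval as the neck of $E''$. As $m\to\pi$, $S^\circ$ converges to $\{y\le s\sin t\}$ on bounded sets, smoothly up to $y=0$. Moreover $\zeta=O(y)$ near $b_1$ and $b_2$. So for small $\tau$ and $m$ close to $\pi$, Step 2 gives $S^\circ\subset E''$ near $x=b_1$, and $E''\subset S^\circ$ near $x=b_2$.

Therefore the union of $E''\cap\{x\le b_2\}$, its mirror image, and $S^\circ\cap\{b_1\le x\le l-b_1\}$ is a subsolution. Its asymptotic boundary lies in an H-region of type $(m,M)$ with cross ratio
$$\frac{(l-4b_0)(l+2)}{(1+2b_0)^2}\sim\frac{\pi s^2}{(1+2b_0)^2(\pi-m)}.$$
Letting $s\to\omega$ and $b_0\to0$ gives $\liminf(\pi-m)\chi_*\ge W(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is in Corollary \ref{thr}. Every sequence with $\min\{M-\pi,\pi-m\}\to0$ has a subsequence covered by Lemma \ref{case1}, \ref{case2} or \ref{case3}. Since $N(m)\sim\pi-m$ as $m\to\pi$, this proves (3).

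The functions $W(M)$ and $N(m)$ are comparable to $\min\{M-\pi,1\}$ and $\pi-m$. So (2) holds when $\min\{M-\pi,\pi-m\}\le\e_0$, for an absolute $\e_0>0$. In the remaining range it follows from
$$\chi_*(m,\pi+\e_0)\le\chi_*(m,M)\le\chi_*(\pi-\e_0,M).$$
\end{proof}

\section{Final Remarks}\label{final}

\subsection{The Position of the Neck}

The two limits favor different curves. When $M\to\pi$ with $m$ fixed, the threshold is approached by necks at the very top or bottom of the wings, because $k$ is concave. When $m\to\pi$ with $M$ fixed, it is approached by vertically centered necks, because $U$ is convex.

The upper bounds do not use the shape of the asymptotic boundary inside the H-region, nor embeddedness. They rule out every connected, properly immersed minimal surface with asymptotic boundary in $\h$ that reaches both wings.

\subsection{Open Questions}

When both $m$ and $M$ stay away from $\pi$, Theorem \ref{main} gives the value of $\chi_*$ only up to an absolute factor. It also leaves out the case $\chi(\delta)=\chi_*$.

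\begin{question}
Is there a formula for $\chi_*(m,M)$ on the whole range?
\end{question}

Theorem \ref{crit} is a necessary and sufficient condition, but it is not a formula in $u^\pm$. The condition of Theorem \ref{ineq} is explicit, but it is only necessary.

\begin{question}
Is there a family of integral inequalities, like those of Theorem \ref{ineq}, that characterizes the fillable butterfly curves?
\end{question}

\end{document}
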